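\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=0.8in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\allowdisplaybreaks

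\begin{document}
\title{Conformal ellipsoids of minimal volume for arbitrary distributions,\\ at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct two conformal ellipsoids for regression with $k$ inputs and $\ell$ outputs. Both are valid under exchangeability, and their volume guarantees need neither ellipticity nor moments. On every sample of size $n$, the first is no larger than the best ellipsoid with affine center that covers $(1-\alpha)n+O(\sqrt{\alpha nd})$ calibration points, where $d\asymp\ell(k+\ell)$. We prove that this number of additional points is optimal up to a universal constant. The second ellipsoid is never larger than the usual conformal ball, provided that $(1-\alpha)(n+1)$ is not an integer, a condition which cannot be dropped.
\end{abstract}

\section{Introduction}
A prediction is of limited use unless it comes with a region in which the true response is likely to fall. Conformal inference \cite{vovk} builds such a region around any trained predictor $\widehat f:\R^k\to\R^\ell$, from a calibration sample $(X_i,Y_i)_{i\le n}$ that is exchangeable with the test point. The default region is a ball centered at $\widehat f(X_{n+1})$. It is wasteful when the residual $R=Y-\widehat f(X)$ is biased, anisotropic or correlated with the input.

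Henderson, Mazoyer and Gamboa \cite{hmg} replace this ball with an ellipsoid derived from the empirical covariance of $V=(X,R)$. Their main theorem states that the ellipsoid has coverage $1-\alpha$ and that, for elliptical $V$, its limiting volume is at most that of the ball. The comparison also uses finite moments and a unimodal density. Without ellipticity it is false for their construction \cite[Proposition 4.11]{hmg}.

In this work we remove these assumptions, and we determine how much it costs to learn the ellipsoid from $n$ points. Let $\B$ be the closed unit ball of $\R^\ell$ and $v_\ell$ its volume. We call \emph{tube} a set
\begin{equation}\label{eq:tube}
T=\{(x,r)\in\R^k\times\R^\ell: r\in \bM x+b+\bA\B\},\qquad \bA\text{ symmetric},\ \bA\succcurlyeq0.
\end{equation}
Its section $T(x)$ is an ellipsoid, possibly flat, whose center is affine in $x$. We write $\Vol(T)=v_\ell\det\bA$ for the common volume of the sections. The associated prediction set is $\widehat f(X_{n+1})+T(X_{n+1})$. For a calibration sample $V_i=(X_i,R_i)$ and a law $P$, set
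\[
W_n(j)=\min\{\Vol(T): T\text{ misses at most $j$ of }V_1,\dots,V_n\},\qquad W_P(\beta)=\inf\{\Vol(T):P(T)\ge\beta\}.
\]
The next theorem gathers our main results (Theorems \ref{thm:main}, \ref{thm:safe}, \ref{thm:lower} and Proposition \ref{prop:asymp}).

\begin{theorem}\label{thm:intro}
Let $d=(\ell+1)(k+\ell+1)$, $\alpha\in[d/(n+1),1)$ and
$j_{n,\alpha}=\lfloor(\alpha n-4000\sqrt{\alpha nd})_+\rfloor$.
There is an explicit tube $\cT_\alpha^n$, a deterministic function of $V_1,\dots,V_n$, with the following properties.
\begin{itemize}
\item[(i)] If $V_1,\dots,V_{n+1}$ are exchangeable, then $\Pb(V_{n+1}\in\cT_\alpha^n)\ge1-\alpha$.
\item[(ii)] For every sample, $\Vol(\cT_\alpha^n)\le W_n(j_{n,\alpha})$.
\item[(iii)] If the $V_i$ are iid with an arbitrary law $P$, then $\Vol(\cT_\alpha^n)\to W_P(1-\alpha)$ a.s.\ whenever the monotone function $W_P$ is continuous at $1-\alpha$.
\end{itemize}
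Moreover:
\begin{itemize}
\item[(iv)] Let $\alpha\le1/2$ and $0\le j<n$. If any data-dependent tube satisfies (i) and has volume at most $W_n(j)$ for every sample, then $j\le\alpha n-c\sqrt{\alpha nd}$, where $c>0$ is universal.
\item[(v)] If $(1-\alpha)(n+1)$ is not an integer, a second explicit tube $\cU_\alpha^n$ satisfies (i) and is, for every sample, no larger in volume than the conformal ball.
\end{itemize}
\end{theorem}

Thus the limiting volume is not only below that of the ball: it is the least among all tubes of probability $1-\alpha$. The price of reaching it is $\Theta(\sqrt{\alpha nd})$ calibration points, uniformly in $n,\alpha,k$ and $\ell$. In population terms, the minimax excess in the coverage level is $\Theta(\sqrt{\alpha d/n})$. For fixed $\ell$, no measurable prediction set of any shape has a better rate (Proposition \ref{prop:any}). The tube $\cU_\alpha^n$ is also asymptotically optimal, under the mild conditions of Proposition \ref{prop:asymp2}.

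Let us place these statements among earlier results. The tube attaining $W_n(j)$ is a regression version of Rousseeuw's minimum volume ellipsoid \cite{rousseeuw}, and minimum volume sets in VC classes are studied in \cite{polonik,scott}. The closest work is that of Gao, Shan, Srinivas and Vijayaraghavan \cite{gao1,gao2}, whose notion of volume optimality we adopt. For iid data, they obtain with high probability an excess level of order $\sqrt{(\mathrm{VC}+\log n)/n}$ for conformal unions of intervals, and they note the corresponding $\sqrt{\ell^2/n}$ bound for ellipsoids. A consistency statement such as (iii) can already be reached by their method. Relative VC inequalities \cite{lls} give the better order $\sqrt{\alpha d\log(1/\alpha)/n}$, and the sampling-and-discarding bound of Campi and Garatti \cite{campi} replaces $\log(1/\alpha)$ by $\log(\alpha n/d)$. We remove the logarithm, make the volume bound hold for every sample, and prove a matching lower bound. We know of no earlier lower bound on this rate.

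Other works control coverage without comparing the volume to $W_n$ or $W_P$. This is the case of the learned norm balls of \cite{braun} and of the cascade removal schemes of \cite{romao,lutzow}. Selection among finitely many conformal sets is treated in \cite{yang,liang,hegazy}, and minimax rates for smooth conditional densities in \cite{ohn}. In binary classification, the analogous logarithm-free rate was recently attained in \cite{mqz}. There the learner is under no volume constraint, whereas ours must return a single ellipsoid of prescribed volume. The role of Helly's theorem in removing logarithms from noiseless bounds is known from \cite{bhmz}.

Section \ref{sec:bg} fixes the framework. Section \ref{sec:main} constructs the two ellipsoids and states the deviation inequality behind the first one. Section \ref{sec:asymp} studies their volumes for iid data, and Section \ref{sec:lower} gives the lower bounds. Technical lemmas and proofs are in Appendices \ref{app:lemmas} and \ref{app:proofs}.

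\section{Background for split conformal inference}\label{sec:bg}
The predictor $\widehat f$ is fixed, so we work directly with the vectors $V_i\in\R^p$, where $p=k+\ell$, $k\ge0$ and $\ell\ge1$. A \emph{rule} maps $(V_1,\dots,V_n,X_{n+1})$ measurably to a set $\cC\subset\R^\ell$. It is \emph{valid} if $\Pb(R_{n+1}\in\cC)\ge1-\alpha$ for all exchangeable $(V_1,\dots,V_{n+1})$. A \emph{tube rule} returns the section at $X_{n+1}$ of a tube computed from $V_1,\dots,V_n$.

The basic example is the centered ball $\cB^n(\nu)$ whose radius is the $\nu$-th smallest of $\|R_1\|,\dots,\|R_n\|$. Its coverage is at least $\nu/(n+1)$, with equality if there are no ties. The conformal ball is $\cB_\alpha^n=\cB^n(n_\alpha)$, where $n_\alpha=\lceil(1-\alpha)(n+1)\rceil$.

For iid data with law $P$, efficiency is measured on the probability scale, as in \cite{gao1}. Put $\Lambda_P(v)=\sup\{P(T):\Vol(T)<v\}$, with $\sup\varnothing=0$ and $W_P(\beta)=\infty$ for $\beta>1$. The \emph{excess level} of $\cC$ is
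\[
\cL_P(\cC)=\big(\Lambda_P(\Vol(\cC))-1+\alpha\big)_+=\inf\{\varepsilon\ge0:\Vol(\cC)\le W_P(1-\alpha+\varepsilon)\}.
\]

\section{Minimal tubes and main results}\label{sec:main}
\subsection{Notations}
We write $[N]=\{1,\dots,N\}$. The letters $c,C$ denote positive universal constants, which may change from line to line. Note that $d=(\ell+1)(p+1)\ge4$. Given a list of points, we identify a set of indices with the corresponding points, counted with multiplicity. We denote by $O(T)$ the set of indices of the points outside $T$.

\subsection{Minimal tubes}
Since the data are arbitrary, ties and flat ellipsoids have to be handled. For $T$ as in \eqref{eq:tube}, let $L$ be the range of $\bA$. Let $\bQ$ equal $\bA^{-1}$ on $L$ and the identity on $L^\perp$, and let $m(x)=\bQ(\bM x+b)$. Then
\begin{equation}\label{eq:convex}
T=\{(x,r):\bQ r-m(x)\in\B\cap L\}.
\end{equation}
We order tubes first by $\dim L$, then by $-\det\bQ$, then by the Euclidean norm of the coefficients of $(\bQ,m)$, and finally by the lexicographic order on $(\bA,\bM,b)$. This is a total order $\preceq$, along which the volume is nondecreasing.

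\begin{lemma}\label{lem:gamma}
Every finite set $I\subset\R^p$ lies in a least tube $\Gamma(I)$. If $I\subset I'\subset\Gamma(I)$, then $\Gamma(I')=\Gamma(I)$. Moreover, $\Gamma(I)=\Gamma(I_0)$ for some $I_0\subset I$ with $|I_0|\le d$.
\end{lemma}

Let $\cG(I)=\{\Gamma(I'):I'\subset I\}$, and let $T_j(I)$ be the least tube that misses at most $j$ points of $I$. It belongs to $\cG(I)$, and $W_n(j)=\Vol(T_j([n]))$. These tubes are semialgebraic, hence measurable, functions of the points.

\paragraph*{Computation} By Lemma \ref{lem:gamma}, $T_j(I)$ can be found by solving convex programs on all subsets of at most $d$ points; see \cite{matousek} for faster enumeration. The number of programs is polynomial in $n$ for fixed $d$. When the dimension grows, computing $W_n(j)$ is NP-hard \cite{gao2}.

\subsection{The first ellipsoid $\cT_\alpha^n$: main theorem}
The obvious candidate $T_j([n])$, with $j$ close to $\alpha n$, is not valid under exchangeability. Take $k=0$, $\ell=1$, and permute at random $j+1$ points at $-1$, $j+1$ points at $1$ and at least $j+1$ points at $0$. Then $T_j([n])$ misses the test point whenever it is nonzero, which has probability $2(j+1)/(n+1)$. We therefore fit the tube on half of the data, and use the other half only to set its volume, in a stable way.

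Let $K=\alpha n$ and $\theta=200\sqrt{d/K}$. If $\theta>1/20$, then $j_{n,\alpha}=0$ and we set $\cT_\alpha^n=\Gamma([n])$. Otherwise, let $h=\lfloor(n+1)/2\rfloor$ and $g=\lceil\theta K\rceil$, and proceed as follows.
\begin{enumerate}
\item List the distinct rearrangements of $(V_{h+1},\dots,V_{2h-1})$ in lexicographic order, numbered from $0$. Let $u\in\{0,\dots,g-1\}$ be the number of the observed one modulo $g$, and set $t=j_{n,\alpha}+u$.
\item Let $\widehat\jmath$ be the least nonnegative multiple of $g$ such that $\Vol(T_{\widehat\jmath}([h]))\le\Vol(T_t([2h-1]))$.
\item Set $\cT_\alpha^n=T_{\widehat\jmath}([h])$.
\end{enumerate}
The index $\widehat\jmath$ exists because $T_h([h])$ has volume zero. Step 1 only serves to extract a nearly uniform integer from the order of the data. Rounding after a random shift is a known device for stability, used for instance in \cite{ilps}.

\begin{theorem}\label{thm:main}
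Let $\alpha\in[d/(n+1),1)$. The rule $\cT_\alpha^n$ is valid, and $\Vol(\cT_\alpha^n)\le W_n(j_{n,\alpha})$ for every sample.
\end{theorem}

\subsection{From minimal tubes to the ellipsoid $\cT_\alpha^n$}
The main step towards Theorem \ref{thm:main} is that a minimal tube misses nearly as many points in each half of a random split.

\begin{proposition}\label{prop:chain}
Fix $N=2h$ points of $\R^p$ and $\theta\in(0,1]$. Let $S$ be a uniformly random subset of $[N]$ of size $h$, and put $D(T)=|O(T)\setminus S|-|O(T)\cap S|$. There is a function $Z\ge0$ of $S$, with $\E e^Z\le3$, such that
\[
|D(T)|\le\theta|O(T)|+24000\,(d+Z)/\theta\qquad\text{for all }j\ge0\text{ and }T\in\{T_j(S),T_j([N])\}.
\]
\end{proposition}

A union bound over all tubes would cost a logarithm. Instead we approximate $T$ by the least tube containing a random subsample of the points inside $T$. This smaller tube misses few new points, by the sampling lemma of \cite{gw}. If $T$ is nearly optimal, it follows that the smaller tube also recovers few of the points missed by $T$. The approximation is thus two-sided, and can be chained across sampling rates. The weights in the chain come from the argument of Clarkson and Shor \cite{cs}; chaining with weights is in the spirit of \cite{ab}.

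As a by-product, we obtain a logarithm-free bound for the minimum volume ellipsoid itself.

\begin{corollary}\label{cor:mve}
Let $V_1,\dots,V_n$ be iid with law $P$, let $j\ge0$, $\delta\in(0,1)$ and $d_\delta=d+\log(3/\delta)$. With probability at least $1-\delta$,
\[
1-P(T_j([n]))\le\frac jn+C\,\frac{\sqrt{jd_\delta}+d_\delta}{n}.
\]
\end{corollary}

\begin{remark}
The proofs of Proposition \ref{prop:chain} and Corollary \ref{cor:mve} use tubes only through Lemma \ref{lem:gamma}. They apply to any totally ordered family of sets satisfying that lemma, in particular to convex scenario programs with optimal discarding.
\end{remark}

\subsection{The safeguard and the second ellipsoid $\cU_\alpha^n$}
The ball overcovers slightly when $n_\alpha>(1-\alpha)(n+1)$. This surplus is enough to pay for a test of whether to abandon it. Let $n\ge2$, $\alpha\in(1/(n+1),1)$, and
\[
\nu=\lfloor(1-\alpha)(n+1)\rfloor+1,\qquad a=\frac{\nu}{n+1}-(1-\alpha)>0,\qquad m=\Big\lfloor\frac{n+1}3\Big\rfloor,\qquad\gamma=\sqrt{\frac{\log(3/a)}{2m}}.
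\]
Note that $\nu=n_\alpha$ unless $(1-\alpha)(n+1)$ is an integer. Let $I_1=[m]$ and $I_2=[2m]\setminus[m]$, and take as candidate $G=T_j(I_1)$, with $j=\lfloor(\alpha-4\gamma-m^{-1/3})_+m\rfloor$. We set $\cU_\alpha^n=G$ if the three conditions below hold, and $\cU_\alpha^n=\cB^n(\nu)$ otherwise.
\begin{itemize}
\item[(S1)] $G$ misses at most $(\alpha-4\gamma)m$ points of $I_2$.
\item[(S2)] At most $(1-\alpha-\gamma)m$ indices $i\in I_2$ satisfy $v_\ell\|R_i\|^\ell<\Vol(G)$.
\item[(S3)] $\Vol(G)\le\Vol(\cB^n(\nu))$.
\end{itemize}

\begin{theorem}\label{thm:safe}
The rule $\cU_\alpha^n$ is valid, and $\Vol(\cU_\alpha^n)\le\Vol(\cB^n(\nu))$ for every sample. The same holds if $G$ is any other tube computed from $I_1$.
\end{theorem}
In particular, $G$ may be a closed-form covariance ellipsoid in the style of \cite{hmg}, in which case no combinatorial optimization is needed.

\section{Asymptotic analysis}\label{sec:asymp}
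In this section the $V_i$ are iid with an arbitrary law $P$. We write $W^-\le W^+$ for the left and right limits of $W_P$ at $1-\alpha$. They coincide for all but countably many $\alpha$.

\subsection{The first ellipsoid}
\begin{proposition}\label{prop:asymp}
For $\alpha\in[d/(n+1),1)$ and $\delta\in(0,1)$, we have $\E\,\cL_P(\cT_\alpha^n)\le4001\sqrt{\alpha d/n}$ and, with probability at least $1-\delta$,
\[
\Vol(\cT_\alpha^n)\le W_P\Big(1-\alpha+4000\sqrt{\alpha d/n}+\sqrt{2\alpha\log(1/\delta)/n}\Big).
\]
For fixed $\alpha$, almost surely, all limit points of $\Vol(\cT_\alpha^n)$ lie in $[W^-,W^+]$.
\end{proposition}

\subsection{The second ellipsoid}
Let $q_\beta$ be the quantile of order $\beta$ of $\|R_1\|$. If $\beta\mapsto q_\beta$ is continuous at $1-\alpha$, then the volumes of $\cB_\alpha^n$ and $\cB^n(\nu)$ converge a.s.\ to $\Vol(\cB_\alpha^\infty)=v_\ell q_{1-\alpha}^\ell$. This continuity is also assumed in \cite[Proposition 4.6]{hmg}.

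\begin{proposition}\label{prop:asymp2}
Assume that $\beta\mapsto q_\beta$ is continuous at $1-\alpha$, and that $\alpha$ is not a Liouville number (for instance, $\alpha$ is rational). Then, almost surely, all limit points of $\Vol(\cU_\alpha^n)$ lie in $[W^-,W^+]$.
\end{proposition}

\subsection{Comparison with the norm residual score}
Balls are tubes, so $W_P(\beta)\le v_\ell q_\beta^\ell$ for all $\beta\in(0,1)$. Whenever $q$ is continuous at $1-\alpha$, Proposition \ref{prop:asymp} therefore gives
\[
\limsup_n\Vol(\cT_\alpha^n)\le\Vol(\cB_\alpha^\infty)\quad\text{a.s.}
\]
This is the conclusion of \cite[Theorem 1.1]{hmg}, now without ellipticity, unimodality or moments. The limit ellipsoid $\mathcal F_\alpha^\infty$ of that paper is a tube of probability at least $1-\alpha$, so $W_P(1-\alpha)\le\Vol(\mathcal F^\infty_\alpha)$ as well. Theorem \ref{thm:safe} makes the comparison with the ball hold sample by sample. Its arithmetic restriction is necessary.

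\begin{proposition}\label{prop:integer}
Suppose that $(1-\alpha)(n+1)\in\{1,\dots,n\}$. If a valid rule always satisfies $\Vol(\cC)\le\Vol(\cB_\alpha^n)$, then $\cC=\cB_\alpha^n$ up to a null set, for Lebesgue almost every $(V_1,\dots,V_n,X_{n+1})$.
\end{proposition}

\section{Lower bounds}\label{sec:lower}
In this section rules may be randomized, and they need only be valid for iid data.

\begin{theorem}\label{thm:lower}
Let $\alpha\in[d/(n+1),1/2]$ and let $\widehat T$ be a valid tube rule. Then $\sup_P\E\,\cL_P(\widehat T)\ge c\sqrt{\alpha d/n}$. If moreover $\Vol(\widehat T)\le W_n(j)$ for every sample, with $0\le j<n$, then $j\le\alpha n-c\sqrt{\alpha nd}$.
\end{theorem}

The proof follows the classical scheme for classification \cite{dgl}, with pairs of regions of which only one can be covered. The difficulty is to make a single volume constraint enforce about $d$ such exclusions at once (Lemma \ref{lem:hard}). Allowing sets of arbitrary shape, depending arbitrarily on the input, helps very little.

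\begin{proposition}\label{prop:any}
Let $\alpha\in(0,1/2]$ and $\Theta=\min\{\ell,\log(e+\alpha n)\}^{1/2}$. Every valid rule satisfies
\[
\sup_P\E\,\cL_P(\cC)\ge c\min\Big\{\frac\alpha\Theta,\sqrt{\frac{\alpha d}{\Theta n}}\Big\}.
\]
\end{proposition}

\section{Conclusion}
The ellipticity and moment assumptions of \cite{hmg} can be removed by changing the ellipsoid, and the cost of learning the best tube is of exact order $\sqrt{\alpha d/n}$. Three limitations remain. First, our constants are far from practical: $j_{n,\alpha}=0$ unless $\alpha n>1.6\times10^7d$. Second, $\cT_\alpha^n$ has no closed form, and its computation is exponential in $d$. Third, for rules that are not tubes and $\alpha n\ge\Theta d$, our upper and lower bounds differ by the factor $\min\{\ell,\log(e+\alpha n)\}^{1/4}$. We do not know whether this factor can be gained.

\appendix
\section{Technical lemmas}\label{app:lemmas}
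The first lemma collects classical consequences of Lemma \ref{lem:gamma}, see \cite{cs,gw}.

\begin{lemma}\label{lem:sample}
Let $I$ be a finite list of points.
\begin{itemize}
\item[(a)] At most $d$ indices $i\in I$ satisfy $i\in O(\Gamma(I\setminus\{i\}))$.
\item[(b)] If $J$ contains each index of $I$ independently with probability $q>0$, then $\E|O(\Gamma(J))\cap I|\le d/q$.
\item[(c)] For $q\in(0,1)$, $\sum_{G\in\cG(I)}q^d(1-q)^{|O(G)\cap I|}\le1$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:beta}
For iid data with law $P$ and $0\le j<n$, the variable $\Lambda_P(W_n(j))$ is stochastically dominated by the $(n-j)$-th smallest of $n$ independent uniform variables on $[0,1]$. The latter has mean $1-(j+1)/(n+1)$ and variance at most $(j+1)/(n+1)^2$.
\end{lemma}

\begin{lemma}\label{lem:sphere}
Let $u$ be uniform on the unit sphere of $\R^a$, and let $\bH$ be symmetric with trace zero. Then $\xi=u^\top\bH u+b^\top u$ is centered, with variance $s^2=2\|\bH\|_F^2/(a(a+2))+\|b\|^2/a$, and $\Pb(\xi\ge s/32)\ge2^{-10}$.
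\end{lemma}

\begin{lemma}\label{lem:hard}
Let $c_0=2^{-12}$. There is an integer $D\ge d/9$ such that, for every $\zeta\in(0,c_0)$, one can find $v>0$ and laws $\mu_0,\mu_\infty,\mu_{s,\pm}$ $(s\in[D])$ on $\R^p$ as follows. Under each law, $R$ has a conditional density given $X$. Call a tube \emph{tight} if $\Vol(T)\le v$ and $\mu_0(T)\ge1-c_0$.
\begin{itemize}
\item[(a)] Some tight tube has $\mu_0(T)\ge1-\zeta$. Every tube of volume at most $v$ has $\mu_\infty(T)\le\zeta$.
\item[(b)] If $T$ is tight, then $\min\{\mu_{s,+}(T),\mu_{s,-}(T)\}=0$ for every $s$.
\item[(c)] If $T$ is tight and $\sigma\in\{\pm1\}^D$, there is a tube $T'$ with $\Vol(T')<\Vol(T)$, $\mu_0(T')\ge\mu_0(T)-\zeta$, and $\mu_{s,\sigma_s}(T')=1$ for every $s$.
\end{itemize}
\end{lemma}

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:gamma}]
Let $L(I)^\perp$ be the space of $u\in\R^\ell$ such that $u^\top r$ coincides on $I$ with an affine function of $x$. Any tube containing $I$ has $L\supset L(I)$. Equality is possible: there is an affine map with $r-\bM x-b\in L(I)$ on $I$, and we take for $\bA$ a large multiple of the projector on $L(I)$. We may thus fix $L=L(I)$.

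The pairs $(\bQ,m)$, with $\bQ$ symmetric and equal to the identity on $L^\perp$, form an affine space of dimension at most $\ell(p+1)$. On this space, each constraint \eqref{eq:convex} is closed and convex. Consider the affine map $\Psi(\bQ,m)=(\bQ r-m(x))_{(x,r)\in I}$. If two pairs have the same image, the rows of the difference of their matrices lie both in $L^\perp$ and in $L$, so they vanish. Hence $\bQ$ is an affine function of $\Psi(\bQ,m)$, and the feasible $\bQ\succcurlyeq0$ form a compact set. The determinant attains a positive maximum on it. By log-concavity the maximizing pairs form a closed convex set, which has a unique element of least norm. This defines $\Gamma(I)$, which is already unique for the first three criteria of $\preceq$. The second assertion follows from minimality.

For the last assertion, consider the pairs with $\bQ\succ0$ that beat $\Gamma(I)$ on the second criterion, or tie with it and beat it on the third. They form a convex set, again by log-concavity, and none of them satisfies all the constraints. By Helly's theorem, at most $\ell(p+1)$ points of $I$ suffice to exclude them all. Add at most $p+1$ points of $I$ spanning its affine hull. The resulting set $I_0$ has at most $d$ points and $L(I_0)=L(I)$. So $\Gamma(I)$ is optimal for $I_0$ on the first three criteria, and $\Gamma(I_0)=\Gamma(I)$.
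\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sample}]
(a) If $i\notin I_0$, then $\Gamma(I\setminus\{i\})=\Gamma(I)$, which contains the point $i$.

(b) For $i\in I$, we have $q\,\Pb(i\in O(\Gamma(J)))\le\Pb\big(i\in J,\ i\in O(\Gamma(J\setminus\{i\}))\big)$. Sum over $i$ and apply (a) to $J$.

(c) Write $G=\Gamma(I_G)$ with $I_G\subset I$ and $|I_G|\le d$. If $J$ contains $I_G$ and avoids $O(G)$, then $\Gamma(J)=G$. These events are disjoint, and each has probability at least $q^d(1-q)^{|O(G)\cap I|}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
We may draw $S$ by splitting $[N]$ into random pairs and choosing one index in each pair with a fair coin. Given the pairs, $D(G)-D(G')$ is a Rademacher sum whose squared coefficients add up to at most $2|O(G)\triangle O(G')|$. Therefore, for fixed sets $G,G'$ and $\lambda\in\R$,
\begin{equation}\label{eq:mgf}
\E\exp\big(\lambda(D(G)-D(G'))\big)\le\exp\big(\lambda^2|O(G)\triangle O(G')|\big).
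\end{equation}
Let $\eta=2^{-m}\in(\theta/150,\theta/75]$. For $s=0,\dots,m$, set
\[
\pi_s=4^s\eta^2,\qquad q_s=(1+4^s)^{-1},\qquad\lambda_s=2^s\eta/8.
\]
Independently of $S$, let $J_s$ contain each index with probability $\pi_s$, so that $J_m=[N]$. Write $\E_J$ for the expectation over these sets. Give $G\in\cG_s:=\cG(J_s)$ the weight $w_s(G)=q_s^d(1-q_s)^{|O(G)\cap J_s|}$. Put also $\cG_{-1}=\{\R^p\}$ and $w_{-1}=1$. Define
\[
Z_s=\max_{G\in\cG_s,\,G'\in\cG_{s-1}}\Big\{\lambda_s|D(G)-D(G')|-\lambda_s^2|O(G)\triangle O(G')|+\log\big(w_s(G)w_{s-1}(G')\big)\Big\}.
\]
By \eqref{eq:mgf} and Lemma \ref{lem:sample}(c), $\E e^{Z_s}\le2$. By Jensen's inequality, $Z=(\sum_s2^{-s-1}\E_JZ_s)_+$ then satisfies $\E e^Z\le3$.

\emph{Step 1: a bound for all tubes of $\cG([N])$.} For such a tube $T$, define its defect
\[
\Delta(T)=|O(T)|-\min_{T'\preceq T}|O(T')|\ge0.
\]
Let $G_s=\Gamma(J_s\setminus O(T))\in\cG_s$ and $G_{-1}=\R^p$. Then $G_m=T$. For $s\ge0$ we have $G_s\preceq T$, hence $|O(G_s)|\ge|O(T)|-\Delta(T)$, and
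\[
|O(G_s)\triangle O(T)|=|O(T)|-|O(G_s)|+2|O(G_s)\setminus O(T)|\le\Delta(T)+2|O(G_s)\setminus O(T)|.
\]
Lemma \ref{lem:sample}(b), applied to $[N]\setminus O(T)$, gives $\E_J|O(G_s)\setminus O(T)|\le d/\pi_s$. Consequently,
\[
\E_J|O(G_0)|\le|O(T)|+d/\eta^2,\qquad\E_J|O(G_s)\triangle O(G_{s-1})|\le2\Delta(T)+10d/\pi_s\quad(s\ge1).
\]
Since $O(G_s)\cap J_s\subset O(T)\cap J_s$, we also have
\[
\E_J\log\frac1{w_s(G_s)}\le d\log(1+4^s)+4^{-s}\pi_s|O(T)|\le(2s+1)d\log2+\eta^2|O(T)|=:\kappa_s.
\]
Now write $D(T)=\sum_{s=0}^m(D(G_s)-D(G_{s-1}))$, bound each term through $Z_s$, and apply $\E_J$. With $\kappa_{-1}=0$,
\[
|D(T)|\le\sum_{s=0}^m\lambda_s\E_J|O(G_s)\triangle O(G_{s-1})|+\sum_{s=0}^m\frac{\E_JZ_s+\kappa_s+\kappa_{s-1}}{\lambda_s}.
\]
As $\sum_s\lambda_s\le1/4$, the first sum is at most $\Delta(T)/2+\eta|O(T)|/8+11d/(8\eta)$. As $\sum_{s\ge0}(2s+1)2^{-s}=6$, the second is at most $16Z/\eta+(12/\eta)(6d\log2+2\eta^2|O(T)|)$. Hence
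\begin{equation}\label{eq:offset}
|D(T)|\le\Delta(T)/2+\xi(T),\qquad\xi(T):=25\eta|O(T)|+52(d+Z)/\eta.
\end{equation}

\emph{Step 2: minimal tubes.} If $T=T_j([N])$, then $\Delta(T)=0$ and $|D(T)|\le\xi(T)$. Let now $T=T_j(S)$, and let $T^*\preceq T$ minimize $|O(\cdot)|$. Replacing $T^*$ with $\Gamma([N]\setminus O(T^*))$, we may assume that $T^*\in\cG([N])$. Since $\Delta(T^*)=0$, \eqref{eq:offset} gives $|D(T^*)|\le\xi(T^*)\le\xi(T)$. The minimality of $T$ gives $|O(T^*)\cap S|\ge|O(T)\cap S|$. As $D=|O|-2|O\cap S|$,
\[
\Delta(T)=|O(T)|-|O(T^*)|\le D(T)-D(T^*)\le|D(T)|+\xi(T).
\]
Inserting this in \eqref{eq:offset} yields $|D(T)|\le3\xi(T)\le\theta|O(T)|+23400(d+Z)/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The volume bound holds by construction, since $t\ge j_{n,\alpha}$ and $2h-1\le n$. If $\theta>1/20$, Lemma \ref{lem:sample}(a) and exchangeability bound the miscoverage by $d/(n+1)\le\alpha$. Assume now that $\theta\le1/20$. Write $j_0=j_{n,\alpha}\le K-20\theta K$ and $N=2h\ge n$. We shall use $\theta K=40000d/\theta\ge160000/\theta$, which implies $g\le1.001\,\theta K$ and $1/g\le\theta/160000$.

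By exchangeability, we may assume that $(V_1,\dots,V_{2h-1},V_{n+1})$ is a uniformly random permutation of $N$ fixed points. Let $S\subset[N]$ index the first $h$ of them, and let $i\notin S$ index the test point. Take $Z$ from Proposition \ref{prop:chain}, and set
\[
\Xi=24000(d+Z)/\theta,\qquad x=\Xi/(\theta K)=0.6\,(1+Z/d).
\]
Since $e^z\ge1+z^2$ for $z\ge0$, we have $\E Z^2\le2$, hence $\E x^2\le1$. We now condition on $S$.

\emph{Step 1: few tubes can be selected.} Let $W(t)=\Vol(T_t([N]))$ and $W^i(t)=\Vol(T_t([N]\setminus\{i\}))$. Then
\begin{equation}\label{eq:interlace}
W(t+1)\le W^i(t)\le W(t).
\end{equation}
For $j_0\le t<j_0+g$, let $\widehat\jmath(i,t)$ be the least nonnegative multiple $j$ of $g$ with $\Vol(T_j(S))\le W^i(t)$. Put $\cJ_t=\{\widehat\jmath(i,t):i\notin S\}$ and $\cJ=\bigcup_t\cJ_t$. By Proposition \ref{prop:chain}, the tube $T_{j_0+g}([N])$ misses at most $((1+\theta)(j_0+g)+\Xi)/2$ points of $S$. Together with \eqref{eq:interlace}, this gives
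\begin{equation}\label{eq:up}
2j\le(1+\theta)(j_0+g)+\Xi+2g\qquad(j\in\cJ).
\end{equation}
Let $j'=\min\cJ$ and $j\in\cJ\setminus\{j'\}$. The minimality in the definition of $\widehat\jmath$ shows that $\Vol(T_j(S))<\Vol(T_{j'}(S))\le W(j_0)$. So $T_j(S)$ misses more than $j_0$ of the $N$ points, and Proposition \ref{prop:chain} gives $2j\ge(1-\theta)j_0-\Xi$. Thus $\cJ\setminus\{j'\}$ consists of multiples of $g$ in an interval of length at most $\theta j_0+\Xi+2g\le(3+x)g$, and $|\cJ|\le5+x$. By \eqref{eq:interlace}, $\max\cJ_t\le\min\cJ_{t+1}$. Hence
\begin{equation}\label{eq:few}
\sum_t|\cJ_t|\le|\cJ|+g-1\le g+4+x.
\end{equation}

\emph{Step 2: each of them misses few points.} Let $j\in\cJ$ and $e_j=|O(T_j(S))\setminus S|$. Proposition \ref{prop:chain} gives $(1-\theta)e_j\le(1+\theta)j+\Xi$. By \eqref{eq:up},
\[
2e_j\le j_0+\frac{3+\theta}{1-\theta}\big(\theta j_0+(1+\theta)g+\Xi\big)\le j_0+\theta K(7+4x)=:2\bar e.
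\]

\emph{Step 3: averaging.} If all the points outside $S$ are equal, the output does not depend on $i$, and the conditional miscoverage is at most $\bar e/h$. Otherwise, the block $(V_{h+1},\dots,V_{2h-1})$ is constant for at most one $i$. For any other $i$, this block has at least $h-1$ distinct rearrangements, all equally likely. Each value of $t$ then has conditional probability at most $1/g+1/(h-1)$. For fixed $t$, at most $|\cJ_t|\bar e$ indices $i\notin S$ are missed by their own tube $T_{\widehat\jmath(i,t)}(S)$. In all cases, by \eqref{eq:few},
\[
N\,\Pb(V_{n+1}\notin\cT_\alpha^n\mid S)\le2+\Big(1+\frac g{h-1}\Big)\Big(1+\frac{4+x}g\Big)2\bar e.
\]
Now $g/(h-1)\le3\theta$ and $\E[2\bar e]\le j_0+11\theta K$. Also $\E[(4+x)2\bar e]\le5K+55\theta K\le8K$, and $8K/g\le\theta K$. Therefore
\[
N\,\Pb(V_{n+1}\notin\cT_\alpha^n)\le2+(1+3\theta)(j_0+12\theta K)\le j_0+16\theta K\le K\le\alpha N.\qedhere
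\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mve}]
Add $n$ independent points with law $P$, and let $e_j$ count those missed by $T_j([n])$. For $\theta\le1/2$, Proposition \ref{prop:chain} and exchangeability give
\[
\E\exp\Big(\frac\theta{24000}\big((1-\theta)e_j-(1+\theta)j\big)-d\Big)\le3.
\]
By Jensen's inequality, we may replace $e_j$ with its conditional mean $n(1-P(T_j([n])))$. By Markov's inequality, this mean is at most $j+4\theta j+48000d_\delta/\theta$ with probability at least $1-\delta$. Take $\theta=\min\{1/2,\sqrt{d_\delta/j}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:safe}]
The volume bound is (S3). Let $A\subset[n+1]$ index the $\nu$ smallest norms $\|R_i\|$, with ties broken at random. The pairs $(V_i,\mathbf 1_{i\in A})$ are exchangeable, and $R_i\in\cB^n(\nu)$ for all $i\in A$. Let $I_3$ consist of the last $m$ indices of $[n+1]$, and let $\Omega$ be the event that
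\[
|A\cap I_2|>(1-\alpha-\gamma)m,\qquad|I_3\setminus A|\ge(\alpha-a-\gamma)m,\qquad|O(G)\cap I_3|\le|O(G)\cap I_2|+2\gamma m.
\]
Each inequality fails with probability at most $e^{-2m\gamma^2}=a/3$. For the first two, this is Hoeffding's bound for sampling without replacement \cite{hoeffding}. For the third, match $I_2$ with $I_3$, swap matched points at random, and apply Hoeffding's bound to the resulting Rademacher sum.

Let $\Omega'$ be the intersection of $\Omega$, (S1) and (S2). On $\Omega'$, some $i\in A\cap I_2$ has $v_\ell\|R_i\|^\ell\ge\Vol(G)$, so (S3) holds and the output is $G$. On $\Omega\setminus\Omega'$, the output is the ball. Since $a\le\gamma$, on $\Omega'$ we have $|O(G)\cap I_3|\le(\alpha-2\gamma)m\le|I_3\setminus A|$. The tube $G$ and the event $\Omega'$ are invariant under permutations of $I_3$, so
\[
\Pb(V_{n+1}\notin G,\ \Omega')=\frac{\E[\mathbf 1_{\Omega'}|O(G)\cap I_3|]}m\le\frac{\E[\mathbf 1_{\Omega'}|I_3\setminus A|]}m=\Pb(n+1\notin A,\ \Omega').
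\]
The miscoverage is thus at most $\Pb(n+1\notin A)+\Pb(\Omega^c)\le(\alpha-a)+a$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:beta}]
Let $\beta\in[0,1)$ and $w=\inf\{\Vol(T):P(T)>\beta\}$. Then $\Lambda_P(v)>\beta$ if and only if $v>w$. If $P(T)>\beta$ and $W_n(j)>\Vol(T)$, then $T$ contains fewer than $n-j$ sample points. This has probability at most $\Pb(\mathrm{Bin}(n,\beta)<n-j)$, which is the probability that the order statistic exceeds $\beta$. Let $\Vol(T)$ decrease to $w$. The moments are those of the $\mathrm{Beta}(n-j,j+1)$ law.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:asymp}]
Put $y=\alpha n-4000\sqrt{\alpha nd}$, so that $y\le j_{n,\alpha}+1\le\alpha n+1$. By Theorem \ref{thm:main} and Lemma \ref{lem:beta},
\[
\E\,\cL_P(\cT_\alpha^n)\le\frac{\alpha+4000\sqrt{\alpha nd}+\sqrt{\alpha n+1}}{n+1}\le4001\sqrt{\alpha d/n},
\]
where we used $\alpha n\ge3$ and $d\ge4$. Similarly, for $\varepsilon\le\alpha$, the volume exceeds $W_P(1-\alpha+\varepsilon)$ with probability at most $\Pb(\mathrm{Bin}(n,\alpha-\varepsilon)\ge y)$. For a binomial variable with mean $\mu\le y$, Chernoff's bound is $\exp(-(y-\mu)^2/(2y))$. This gives the second claim, which is trivial when $\varepsilon>\alpha$.

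Any fixed tube with $P(T)>1-\alpha$ eventually misses at most $j_{n,\alpha}$ points, by the strong law. Hence $\limsup\Vol(\cT_\alpha^n)\le W^+$. For the other direction, tubes form a semialgebraic family, hence a VC class. By the VC inequality \cite{dgl} and the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{eq:vc}
\sup_T\Big|\frac{|O(T)\cap I|}{|I|}-(1-P(T))\Big|=O\big(\sqrt{\log n/n}\big)
\end{equation}
for each of the blocks $I$ used in Section \ref{sec:main}. As $t\le\alpha n$, the tube $T_t([2h-1])$ misses at most $\alpha h+o(n)$ points of $[h]$. Hence $\widehat\jmath\le\alpha h+o(n)$ and $P(\cT_\alpha^n)\ge1-\alpha-o(1)$. This gives $\liminf\Vol(\cT_\alpha^n)\ge W^-$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:asymp2}]
The number $a$ is the nonzero difference between $\alpha$ and a fraction with denominator $n+1$. So $\log(1/a)=O(\log n)$ and $\gamma\to0$. By \eqref{eq:vc}, almost surely, (S1) holds for large $n$, and all limit points of $\Vol(G)$ lie in $[W^-,W^+]$. Recall that $\Vol(\cB^n(\nu))\to\Vol(\cB_\alpha^\infty)\ge W^+$. This gives the lower bound, and also the upper bound when $\Vol(\cB_\alpha^\infty)=W^+$. Otherwise, choose $v$ with $W^+<v<\Vol(\cB_\alpha^\infty)$. Then $\Pb(v_\ell\|R_1\|^\ell\le v)<1-\alpha$, and eventually $\Vol(G)<v$. So (S2) and (S3) eventually hold, and $\cU_\alpha^n=G$.
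\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:integer}]
Let the $V_i$ be independent standard Gaussian vectors. The ball has coverage exactly $1-\alpha$. Given $(V_1,\dots,V_n,X_{n+1})$, a set of no larger volume has no larger Gaussian measure, with equality only if it agrees with the ball up to a null set. Validity forces equality almost surely.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sphere}]
The mean and variance are standard. Write a standard Gaussian vector as $\rho u$, with $\rho$ independent of $u$. Since $\E\rho^{4i}\ge(\E\rho^{2i})^2$, the kurtosis of a homogeneous form of degree $i$ in $u$ is at most its Gaussian kurtosis. The latter is at most $15$ for $u^\top\bH u$ and equals $3$ for $b^\top u$. These two terms are orthogonal, so $\E\xi^4\le64s^4$. H\"older's inequality gives $\E\xi_+=\E|\xi|/2\ge s/16$. Finally, $\E\xi_+\le s/32+s\,\Pb(\xi\ge s/32)^{1/2}$.
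\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hard}]
Under $\mu_\infty$, we let $X=0$ and take $R$ uniform on a sufficiently large ball. Below, $\tau>0$ is small in terms of $k,\ell,\zeta$, and the constants in $O(\cdot)$ depend only on $k$ and $\ell$.

If $(k,\ell)=(0,1)$, take $D=1$ and $v=2-3\tau$. Let $\mu_0$ be uniform on $[-1,1]$ and $\mu_{1,\pm}$ uniform on $\pm[1-\tau,1]$. Then (a) and (b) are clear. For a tight interval of length $\lambda$, (c) holds with $T'=\pm[1-\lambda+\tau,1]$.

Otherwise, take $D=k\ell+\lfloor\ell^2/4\rfloor\ge d/9$, $w=\tau^{3/2}$, $\rho=1+\tau/4$ and $v=v_\ell(1+w)^\ell$. Let $a=\lfloor\ell/2\rfloor$. Split $\R^\ell=L_1\oplus L_2$, where $L_1$ is spanned by the first $a$ basis vectors and is omitted if $a=0$. Let $\epsilon$ be uniform on $w\B$. Under $\mu_0$, we set $X=0$ and $R=u+\epsilon$, where $u$ is uniform on the unit sphere of a block $L_b$ chosen uniformly. The laws $\mu_{s,\pm}$ are those of
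\[
\big(0,\ \rho(e_i\pm e_j)/\sqrt2+\epsilon\big)\quad(i\le a<j\le\ell),\qquad\big(e_t,\ \pm\rho e_j+\epsilon\big)\quad(t\in[k],\ j\in[\ell]).
\]
The ball $(1+w)\B$ gives (a).

\emph{Tight tubes are nearly round.} A tight tube is not flat. Write $T(0)=\{\phi\le1\}$ with $\phi(r)=(r-z)^\top\bQ(r-z)$, where now $\bQ=\bA^{-2}$. Put $y=\bQ z$ and $\mathcal N=\Tr\bQ+\|y\|$. The polynomial $\psi(r)=r^\top\bQ r-2y^\top r-1$ is nonpositive on $T(0)$. On the sphere of $L_b$, we therefore have $\psi(u)\le O(w\mathcal N)$ with probability at least $1-2^{-11}$. Let $m_b=\Tr\bQ_{bb}/\dim L_b-1$ and $s_b$ be the mean and standard deviation of $\psi$ on that sphere. Lemma \ref{lem:sphere} gives
\[
m_b+s_b/32\le O(w\mathcal N).
\]
On the other hand, $\det\bQ\ge(1+w)^{-2\ell}$. By the arithmetic-geometric mean inequality, $\sum_bm_b\dim L_b=\Tr\bQ-\ell\ge-2\ell w$, and in particular $\mathcal N\ge1/2$. Hence all $|m_b|$ and $s_b$ are $O(w\mathcal N)$. The variance formula of Lemma \ref{lem:sphere} then gives $\|\bQ_{bb}-\bI\|+\|y\|=O(w\mathcal N)$. So $\mathcal N\le\ell+O(w\mathcal N)$, that is, $\mathcal N=O(1)$. Let $\bQ_0$ be the block diagonal part of $\bQ$, and $\mathbf C=\bQ_{11}^{-1/2}\bQ_{12}\bQ_{22}^{-1/2}$. From $\det\bQ=\det\bQ_0\det(\bI-\mathbf C^\top\mathbf C)\ge1-O(w)$, we conclude that
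\begin{equation}\label{eq:round}
\bQ_0=\bI+O(w),\qquad\bQ-\bQ_0=O(\sqrt w),\qquad z=O(w),\qquad\det\bQ\le\det\bQ_0.
\end{equation}

\emph{Proof of (b).} Let $r_\pm$ be residuals in the supports of the two laws of a pair. For a pair of the first kind, $\phi(r_+)+\phi(r_-)=\rho^2(\bQ_{ii}+\bQ_{jj})+O(w)>2$. For a pair of the second kind, $r=(r_+-r_-)/2$ satisfies $r^\top\bQ r=\rho^2+O(w)>1$. In both cases, $r_+$ and $r_-$ cannot lie in the same section of $T$.

\emph{Proof of (c).} Let $\mathbf S$ be the symmetric matrix with zero diagonal blocks whose entries, for $i\le a<j$, are the signs $\sigma_{ij}$ of the pairs of the first kind. Put $\bQ'=(1+C_\ell\tau^2)(\bQ_0-\tau\mathbf S)$. Since $\Tr(\bQ_0^{-1}\mathbf S)=0$, \eqref{eq:round} gives $\det\bQ'>\det\bQ$ for a large enough constant $C_\ell$. Let $T'$ have matrix $\bQ'$, center $z$ at $x=0$, and center $\tau(\sigma_{tj})_{j\le\ell}$ at $x=e_t$, using the signs of the pairs of the second kind.

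On the support of $\mu_{s,\sigma_s}$, the quadratic form of $T'$ equals $1-\tau/2+O(w)$ for the first kind and $1-3\tau/2+O(w)$ for the second. So $\mu_{s,\sigma_s}(T')=1$. On the support of $\mu_0$, one block of $r-z$ is $O(w)$, so the two quadratic forms differ by $O(w^{3/2}+\tau^2)=O(\tau^2)$. On $u+w\B$, the derivative of $\phi$ in the direction $u$ is at least $1$. Hence
\[
\mu_0(T\setminus T')\le\mu_0\big(1-O(\tau^2)\le\phi\le1\big)=O(\tau^2/w)=O(\sqrt\tau)\le\zeta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\beta=c_0\alpha/4$ and $\eta=\frac12\min\{1,\sqrt{D/(\beta n)}\}$. Since $\alpha(n+1)\ge d$, we have $\beta\eta\ge c\sqrt{\alpha d/n}$. Write $\Lambda=\Lambda_P(\Vol(\widehat T))$. The first assertion follows from the implication
\begin{equation}\label{eq:claim}
\sup_P\E\,\cL_P(\widehat T)\le\beta/70\quad\Longrightarrow\quad\sup_P\E\Lambda\ge1-\alpha+\beta\eta/14.
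\end{equation}
To prove it, apply Lemma \ref{lem:hard} with $\zeta\le\beta/8$, and consider
\[
P_\sigma=(1-\alpha)\mu_0+(\alpha-\beta)\mu_\infty+\frac\beta D\sum_{s=1}^D\Big(\frac{1+\eta}2\mu_{s,\sigma_s}+\frac{1-\eta}2\mu_{s,-\sigma_s}\Big),\qquad\sigma\in\{\pm1\}^D.
\]
For any law with conditional densities, $\Lambda\ge P(\widehat T)$: flat tubes are null, and other tubes can be shrunk slightly. By validity,
\[
\E(1-\alpha-P_\sigma(\widehat T))_+\le\E(P_\sigma(\widehat T)-1+\alpha)_+\le\beta/70.
\]
If $\Vol(\widehat T)>v$, then (a) and (c) give $\Lambda\ge(1-\alpha)(1-2\zeta)+\beta/2\ge1-\alpha+\beta/4$. This has probability at most $4/70$. If $\Vol(\widehat T)\le v$ and $\widehat T$ is not tight, then $P_\sigma(\widehat T)\le1-\alpha-c_0/2+\zeta+\beta\le1-\alpha-\beta$. This has probability at most $1/70$. So $\widehat T$ is tight with probability at least $13/14$.

When $\widehat T$ is tight, use (b) to choose $\widehat\sigma$ with $\mu_{s,-\widehat\sigma_s}(\widehat T)=0$ for all $s$. Otherwise, define $\widehat\sigma$ arbitrarily. Let $H$ be the proportion of indices with $\widehat\sigma_s\ne\sigma_s$. For tight $\widehat T$, (c) gives
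\[
\Lambda-P_\sigma(\widehat T)\ge P_\sigma(T')-P_\sigma(\widehat T)\ge\beta\eta H-\zeta.
\]
If $\sigma$ and $\sigma'$ differ in one coordinate, the Kullback--Leibler divergence between $P_\sigma^{\otimes n}$ and $P_{\sigma'}^{\otimes n}$ is at most $4n\beta\eta^2/D\le1$. By Pinsker's inequality and Assouad's lemma \cite{tsybakov}, some $\sigma$ has $\E H\ge(1-2^{-1/2})/2\ge1/7$. For this $\sigma$,
\[
\E\Lambda-(1-\alpha)\ge\E[\Lambda-P_\sigma(\widehat T)]\ge\beta\eta(1/7-1/14)-\zeta.
\]
Letting $\zeta\to0$ proves \eqref{eq:claim}.

Suppose now that $\Vol(\widehat T)\le W_n(j)$. Put $y=\alpha(n+1)$ and $s=y-j-1$, so that $\alpha n-j\ge s+1/2$. By Lemma \ref{lem:beta}, $\E\Lambda\le1-\alpha+s/(n+1)$ for all $P$. Validity for a Gaussian law forces $s\ge0$, and the same lemma gives $\E\,\cL_P(\widehat T)\le(s+\sqrt y)/(n+1)$. If $s+\sqrt y\le c_0y/280$, then \eqref{eq:claim} gives $s\ge(n+1)\beta\eta/14\ge c\sqrt{\alpha nd}$. Otherwise $s+1/2\ge cy\ge c\sqrt{\alpha nd}$, because $y\ge d$.
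\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:any}]
Let $X$ be uniform on $\{0,e_1,\dots,e_k\}$. Let $\epsilon=c_1/\Theta$ and $\tau=\epsilon/\sqrt\ell$, where $c_1$ is a small universal constant. The other constants below do not depend on $c_1$.

\emph{Step 1: a packing of tubes.} For $\sigma\in\{\pm1\}^D$, define a tube of volume $v_\ell$ by $T_\sigma(x)=\tau b_\sigma(x)+e^{\tau\bH_\sigma}\B$, in one of two ways.
\begin{itemize}
\item If $k+1\ge\ell$, then $D=\ell(k+1)$ and $\bH_\sigma=0$, and $b_\sigma(x)=\sigma_x/\sqrt\ell$, where $\sigma_x$ is a block of $\ell$ signs.
\item If $k+1<\ell$, then $D=\ell(\ell-1)/2$ and $b_\sigma=0$, and $\bH_\sigma$ is symmetric with zero diagonal and entries $\sigma_{ij}/(C\sqrt\ell)$. We keep only those $\sigma$ for which $\bH_\sigma$ has operator norm at most $1$. For a suitable $C$, at least half of them remain \cite[Section 4.4]{vershynin}.
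\end{itemize}
In both cases $D\ge d/9$. A Hamming ball of radius $D/4$ has at most $2^De^{-D/8}$ points, and the retained set is symmetric. We can thus select $M\ge\max\{2,e^{D/8}/2\}\ge e^{D/16}$ vectors $\sigma$ at mutual distance at least $D/4$.

For a unit vector $u$, let $\varphi_\sigma(x,u)$ be $\ell$ times the logarithm of the radial function of $T_\sigma(x)$. A Taylor expansion gives
\[
\varphi_\sigma=\epsilon\sqrt\ell\,h_\sigma+O(\epsilon^2),\qquad h_\sigma=u^\top\bH_\sigma u+b_\sigma(x)^\top u,
\]
with a universal constant. The function $h_\sigma$ is centered, bounded by $1$ and $2$-Lipschitz. For uniform $u$, we therefore have $\Pb(\sqrt\ell|h_\sigma|>s)\le2e^{-cs^2}$ \cite[Section 5.1]{vershynin}. Let $B$ be the centered ball of volume $3v_\ell$. For small $c_1$, polar integration gives
\begin{equation}\label{eq:geom}
\Pb(|\varphi_\sigma|>1/3)\le2^{-12},\qquad\Vol(T_\sigma(x)\triangle\B)\le C\epsilon v_\ell,\qquad\xi:=\max_{\sigma,x}\frac{\Vol(T_\sigma(x)\setminus B)}{v_\ell}\le\frac{c_1\epsilon}{1+\alpha n}.
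\end{equation}
For the last bound, note that $\xi=\max\E(e^{\varphi_\sigma}-3)_+$ vanishes if $\Theta=\sqrt\ell$, and is at most $Ce^{-c/\epsilon^2}$ in general.

For distinct selected $\sigma,\sigma'$, the variance of $\sqrt\ell(h_\sigma-h_{\sigma'})$ is at least $c$ for at least one eighth of the values of $x$. For such $x$, Lemma \ref{lem:sphere} and \eqref{eq:geom} show that, with probability at least $2^{-11}$, we have $|\varphi_\sigma|,|\varphi_{\sigma'}|\le1/3$ and $\varphi_\sigma-\varphi_{\sigma'}\ge c\epsilon$. Hence, for a universal $c_2>0$,
\begin{equation}\label{eq:sep}
\E_X\Vol(T_\sigma(X)\triangle T_{\sigma'}(X))\ge c_2\epsilon v_\ell.
\end{equation}

\emph{Step 2: the excess level controls the distance to $T_\sigma$.} Let $B_\sigma\subset B$ be the centered ball such that $U_\sigma(x)=B_\sigma\cup T_\sigma(x)$ has volume $3v_\ell$. It does not depend on $x$, by symmetry, and $\Vol(B_\sigma)\ge2v_\ell$. Let $\eta\in(0,1/2]$. Under $P_\sigma$, given $X=x$, the residual has density
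\[
\frac\alpha{2v_\ell}\big(\mathbf 1_{U_\sigma(x)}+\eta\mathbf 1_{T_\sigma(x)}\big)
\]
and an atom at $0$ carrying the remaining mass, which is at least $1/8$. Then $P_\sigma(T_\sigma)=1-\alpha$. Dilate the sections of $T_\sigma$ about $0$ to the volume $(1+s)v_\ell$, with $0<s\le1/3$. The directions with $|\varphi_\sigma|\le1/3$ add a volume at least $2sv_\ell/3$ inside $B_\sigma$. Therefore $\Lambda_{P_\sigma}((1+s)v_\ell)\ge1-\alpha+\alpha s/3$.

Put $a^+=\Vol((\cC\cap U_\sigma)\setminus T_\sigma)/v_\ell\le2$ and $a^-=\Vol(T_\sigma\setminus\cC)/v_\ell$, all sections being taken at $X_{n+1}$. As $\Vol(\cC)\ge(1+a^+-a^-)v_\ell$, we get $\cL_{P_\sigma}(\cC)\ge\alpha(a^+-a^-)_+/18$. The conditional coverage is at most $1-\alpha+\frac\alpha2(a^+-(1+\eta)a^-)$, so validity gives $\eta\E a^-\le\E(a^+-a^-)$. Combining these bounds with $\Vol(B\triangle U_\sigma)\le2\xi v_\ell$,
\begin{equation}\label{eq:np}
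\E\,\cL_{P_\sigma}(\cC)\ge\frac{\alpha\eta}{54}\E(a^++a^-)\ge\frac{\alpha\eta}{54}\Big(\frac{\E\,\Vol((\cC\cap B)\triangle T_\sigma)}{v_\ell}-2\xi\Big).
\end{equation}

\emph{Step 3: testing.} Define $P'_\sigma$ like $P_\sigma$, with $B$ and $T_\sigma(x)\cap B$ in place of $U_\sigma(x)$ and $T_\sigma(x)$. By \eqref{eq:geom}, the total variation distance between the $n$-fold products of $P_\sigma$ and $P'_\sigma$ is at most $Cn\alpha\xi\le1/10$. Also by \eqref{eq:geom}, the $\chi^2$ divergence between $P'_\sigma$ and $P'_{\sigma'}$ is at most $C\alpha\eta^2\epsilon$. Take $\eta=c\min\{1,\sqrt{D/(n\alpha\epsilon)}\}$, with $c$ so small that the Kullback--Leibler divergences between the products of the $P'_\sigma$ are at most $(\log M)/8$.

By Fano's inequality, or Pinsker's if $M=2$ \cite{tsybakov}, any estimator of $\sigma$ errs with probability at least $1/5$ under some $P'_\sigma$. It thus errs with probability at least $1/10$ under $P_\sigma$. Apply this to the minimizer of $\sigma\mapsto\E_X\Vol((\cC\cap B)\triangle T_\sigma)$. By \eqref{eq:sep}, some $\sigma$ has $\E\,\Vol((\cC\cap B)\triangle T_\sigma)\ge c_2\epsilon v_\ell/20$. If $c_1\le c_2/80$, then \eqref{eq:np} gives $\E\,\cL_{P_\sigma}(\cC)\ge c\alpha\eta\epsilon$, which is the announced bound.
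\end{proof}

\end{document}
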